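\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Convexity of holomorphic sublevel sets]{Convexity of holomorphic sublevel sets and uniformization by the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32F45, 32Q30, 30F45, 30C80, 53C22}

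\keywords{hyperbolic convexity, level curve, Kobayashi distance, taut manifold, ball quotient, polydisc, radius of convexity.}

\begin{abstract}
By a theorem of Solynin, the set $\{|z|<|f(z)|\}$ is hyperbolically convex for every holomorphic self-map $f$ of the unit disc $\D$. Efraimidis and Gumenyuk asked for which complex manifolds, endowed with the Kobayashi distance, this remains true. We prove that it holds for all holomorphic maps from $\D$ to a taut manifold $Y$ if and only if $Y$ is covered by the unit ball. No smoothness or K\"ahler condition is imposed on the Kobayashi metric. We also prove Solynin's theorem on the polydisc $\D^m$, $m\ge2$, where it holds precisely when $Y$ is a Riemann surface. If the sublevel sets are required to contain every shortest path between their points, then the disc is the only bounded convex domain on which the theorem holds. In the ball of dimension at least two, we find the sharp radius of geodesic convexity $\frac{2}{\sqrt5}$ for the sets $\{|z|<r|f(z)|\}$.
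\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Denote by $\D$ the unit disc in $\C$ and by $\B^n$ the Euclidean unit ball in $\C^n$. Mej\'ia and Pommerenke \cite{MejPom} conjectured, and Solynin \cite{Sol} proved, that
$$\Om(f)=\{z\in\D:|z|<|f(z)|\}$$
is hyperbolically convex for every holomorphic $f:\D\to\D$. Efraimidis and Gumenyuk \cite{EfrGum} derived this from the Schwarz-Pick Lemma and extended it to two families of sublevel sets. From their argument, Iancu and Nechita \cite{IanNec} obtained sharp bounds for the hyperbolic curvature of the level curve $|z|=|f(z)|$ and a rigidity theorem. They also found the radius of Euclidean convexity of $\Om(rf)$.

The inequality $|z|<|f(z)|$ compares two hyperbolic distances, so it has a meaning for holomorphic maps between arbitrary Kobayashi hyperbolic manifolds. The Schwarz-Pick Lemma holds in this generality, and Efraimidis and Gumenyuk \cite[Section 5]{EfrGum} asked for which pairs of manifolds Solynin's theorem does. In this paper, we answer the question for maps from the disc, the polydisc and the ball to an arbitrary taut manifold. For the stronger of the two notions of convexity defined below, we answer it for maps defined on any bounded convex domain.

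We first fix the terminology. All manifolds are connected and have positive dimension. On $\D$ we use the metric $\frac{|{\rm d}z|}{1-|z|^2}$, of curvature $-4$. For a complex manifold $Y$, let $k_Y$ be the {\it Kobayashi distance} and
$$K_Y(x,v)=\inf\{\sigma>0:\ f(0)=x,\ \sigma f'(0)=v\text{ for some }f\in\Hol(\D,Y)\}$$
the {\it Kobayashi metric}. If $K_Y(x,v)=1$, a map $f\in\Hol(\D,Y)$ with $f(0)=x$ and $f'(0)=v$ is an {\it extremal disc} for $v$. The manifold $Y$ is {\it taut} if $\Hol(\D,Y)$ is a normal family. Every complete hyperbolic manifold, in particular every compact hyperbolic manifold, is taut (see \cite{Aba}).

A {\it geodesic segment} in a hyperbolic manifold $X$ is an isometric map of a compact interval into $(X,k_X)$. A set $\Om\subset X$ is {\it geodesically convex} if any two of its points are joined by some geodesic segment lying in $\Om$. It is {\it totally convex} if, in addition, it contains every geodesic segment with endpoints in $\Om$. The empty set has both properties. In $\D$ and $\B^n$ geodesic segments are unique, so the two notions agree, and in $\D$ they are the usual hyperbolic convexity.

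For $f\in\Hol(X,Y)$, $a\in X$, $w\in Y$ and $\delta\ge0$, we consider, as in \cite{EfrGum}, the sublevel set
$$\Om^\delta(f;a,w)=\{z\in X:k_X(a,z)+\delta<k_Y(w,f(z))\},$$
and we write $\Om(f;a,w)$ when $\delta=0$. For $X=Y=\D$, we have $\Om(f;0,0)=\Om(f)$.

Our main result is the following rigidity theorem. It is proved in Section \ref{sec4}, after the preparations of Sections \ref{sec2} and \ref{sec3}.

\begin{theorem}
\label{t01}
Let $Y$ be a taut manifold of dimension $n$. Then $\Om(f;0,w)$ is hyperbolically convex for all $f\in\Hol(\D,Y)$ and $w\in Y$ if and only if the universal cover of $Y$ is biholomorphic to $\B^n$.
\end{theorem}

Thus the convexity of certain plane sets decides whether a manifold of any dimension, compact or not, is a quotient of the ball. The ``if'' part is a vector-valued form of the computation in \cite{EfrGum}, and the substance of the theorem is the converse. The closest earlier results assume that the Kobayashi metric is already a smooth Hermitian metric. Wong \cite{Won} and Stanton \cite{Sta} characterized the ball in this way, when the Kobayashi and Carath\'eodory metrics agree (see also \cite{DonWanWon}). Gaussier and Zimmer \cite{GauZim} proved that a strongly pseudoconvex domain whose Kobayashi metric is K\"ahler is covered by the ball. In Theorem \ref{t01}, $K_Y$ is at the outset only a continuous function, possibly not convex in $v$, and $Y$ need not have a boundary or nonconstant bounded holomorphic functions. We deduce from the convexity of the sublevel sets, in this order, that $K_Y$ is Hermitian, that any two points are joined by a geodesic segment lying on an extremal disc, that $K_Y$ is smooth, and that it is K\"ahler with constant holomorphic sectional curvature.

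In Section \ref{sec5}, we extend Solynin's theorem to functions of several variables.

\begin{theorem}
\label{t02}
Let $m\ge1$ and let $Y$ be a taut manifold of dimension $n$. Then $\Om(f;0,w)$ is geodesically convex for all $f\in\Hol(\D^m,Y)$ and $w\in Y$ if and only if $Y$ is covered by $\B^n$ and $\min\{m,n\}=1$. Moreover, in this case all the sets $\Om^\delta(f;a,w)$, $\delta\ge0$, are geodesically convex.
\end{theorem}

In particular,
$$\Big\{z\in\D^m:\max_{1\le j\le m}|z_j|<|f(z)|\Big\}$$
is geodesically convex for every holomorphic $f:\D^m\to\D$. Two points of $\D^m$ are in general joined by many geodesic segments, and the difficulty is to choose a suitable one. We obtain it from a nonlinear boundary value problem and we control its image by a Schwarz lemma for the acceleration of curves. Some choice is unavoidable, by the next result, which is proved in Section \ref{sec6}.

\begin{theorem}
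\label{t03}
Let $X\subset\C^m$ be a bounded convex domain and let $Y$ be a taut manifold of dimension $n$. Then $\Om(f;a,w)$ is totally convex for all $f\in\Hol(X,Y)$, $a\in X$ and $w\in Y$ if and only if $m=1$ and $Y$ is covered by $\B^n$.
\end{theorem}

So, on $\B^m$ with $m\ge2$, Solynin's theorem fails in both senses, for every taut target. In Section \ref{sec7}, we determine how much of it survives there.

\begin{theorem}
\label{t04}
Let $m\ge2$, $n\ge1$ and $r\in(0,1]$. Then $\{z\in\B^m:|z|<r|f(z)|\}$ is geodesically convex for every $f\in\Hol(\B^m,\B^n)$ if and only if $r\le\frac{2}{\sqrt5}$.
\end{theorem}

For geodesic convexity on a general bounded convex domain $X$, we show that $Y$ must be covered by the ball (Remark \ref{r_ret}), but we do not classify the admissible domains $X$.

\section{A three-point inequality for the Kobayashi distance}
\label{sec2}

For $a\in\D$, the function $\chi=\cosh 2k_\D(a,\cdot)$ is smooth and, with respect to the hyperbolic metric,
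\begin{equation}
\label{chi}
\operatorname{Hess}\chi(v,v)=4\chi\|v\|^2,\qquad \|\nabla\chi\|=2\sinh 2k_\D(a,\cdot).
\end{equation}
Hence $\chi''=4\chi$ along unit speed geodesics, such as $t\mapsto\tanh t$, and
\begin{equation}
\label{med}
\chi(\tanh s)+\chi(-\tanh s)=2\cosh(2s)\,\chi(0).
\end{equation}

We say that $Y$ satisfies the {\it three-point inequality} if, for all $f\in\Hol(\D,Y)$, $w\in Y$ and $s>0$, the function $r(t)=k_Y(w,f(\tanh t))$ satisfies
\begin{equation}
\label{T}
\cosh 2r(s)+\cosh 2r(-s)\le2\cosh(2s)\cosh 2r(0).
\end{equation}
This has the form of Toponogov's comparison for curvature at least $-4$, with the geodesics of $Y$ replaced by all holomorphic images of hyperbolic geodesics.

\begin{proposition}
\label{p_T}
If $\Om(f;0,w)$ is hyperbolically convex for all $f\in\Hol(\D,Y)$ and $w\in Y$, then $Y$ satisfies the three-point inequality.
\end{proposition}

\begin{proof}
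Composing with automorphisms of $\D$, we see that every $\Om(f;a,w)$ is hyperbolically convex. Fix $f$, $w$, $s$, and note that $r$ is $1$-Lipschitz.

Suppose that $r(s)+r(-s)>2s$. For small $\ep>0$, the numbers $r(s)-\ep$, $r(-s)-\ep$ and $2s$ satisfy the triangle inequalities, so there is $a\in\D$ with $k_\D(a,\pm\tanh s)=r(\pm s)-\ep$. Then $\pm\tanh s\in\Om(f;a,w)$, hence $0\in\Om(f;a,w)$, that is, $k_\D(a,0)<r(0)$. We get \eqref{T} from \eqref{med}, letting $\ep\to0$.

Suppose that $r(s)+r(-s)\le2s$, and let $\tau=\max\{r(s),r(-s),s\}-s$. Then $0\le\tau\le r(0)$, one of $r(\pm s)$ is at most $s+\tau$, and the other is at most $s-\tau$. So the left side of \eqref{T} is at most $2\cosh(2s)\cosh(2\tau)$, which is enough.
\end{proof}

\begin{proposition}
\label{p_ball}
Let $f\in\Hol(\D,\B^n)$, $w\in\B^n$ and $\Phi(t)=\cosh2k_{\B^n}(w,f(\tanh t))$. Then $\Phi''\le4\Phi$.
\end{proposition}

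\begin{proof}
Using automorphisms of $\D$ and $\B^n$, it suffices to consider $t=0$ and $f(\zeta)=a\zeta+b\zeta^2+\ldots$\,. From
\begin{equation}
\label{kB}
\cosh^2k_{\B^n}(w,z)=\frac{|1-\langle z,w\rangle|^2}{(1-|w|^2)(1-|z|^2)},
\end{equation}
we get
$$\Phi(0)=\frac{1+|w|^2}{1-|w|^2},\qquad\Phi''(0)=4\,\frac{|a|^2+|\langle a,w\rangle|^2-2\re\langle b,w\rangle}{1-|w|^2}.$$
By the Schwarz Lemma, $h(\zeta)=f(\zeta)/\zeta$ satisfies $|h|\le1$. Thus $|\alpha|^2+|\beta|^2-2\re\langle\alpha h,\beta\rangle\ge0$ for $\alpha\in\C$ and $\beta\in\C^n$. Take $\alpha=1-\ov{\langle a,w\rangle}\zeta$ and $\beta=a-\zeta w$, average over $|\zeta|=\rho$ and let $\rho\to1$. The result is
$$1-|a|^2+|w|^2-|\langle a,w\rangle|^2+2\re\langle b,w\rangle\ge0,$$
which is the required inequality.
\end{proof}

\begin{remark}
\label{r_cov}
Let $\pi:\B^n\to Y$ be a holomorphic covering. Then (see \cite{Aba})
\begin{equation}
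\label{cov}
k_Y(w,\pi(z))=\min\{k_{\B^n}(\tilde w,z):\pi(\tilde w)=w\},
\end{equation}
and $\pi$ preserves distances on a neighbourhood of $0$. If $\tilde f$ is a lift of $f\in\Hol(\D,Y)$, then $\Om(f;a,w)$ is the intersection of the sets $\Om(\tilde f;a,\tilde w)$. Along a hyperbolic geodesic, each of these is given by $u>0$, where $u=\Phi-\chi$ satisfies $u''\le4u$, by Proposition \ref{p_ball} and \eqref{chi}. If $u$ is positive at the ends of an interval, it lies above the solution of $U''=4U$ with the same boundary values, so it is positive throughout. Hence $\Om(f;a,w)$ is hyperbolically convex.
\end{remark}

\section{Extremal discs and geodesic segments}
\label{sec3}

We use the following standard properties of a taut manifold $Y$ (see \cite{Roy} and \cite[Chapter 2.3]{Aba}). The maps $f\in\Hol(\D,Y)$ with $f(0)$ in a given compact set form a compact family. The metric $K_Y$ is continuous and positive on nonzero vectors, and every unit vector has an extremal disc. The distance $k_Y$ induces the topology of $Y$ and is the infimum of the $K_Y$-lengths of piecewise $C^1$ curves.

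\begin{remark}
Fix a holomorphic chart around $x\in Y$, and let $\kappa$ be the norm on $\C^n$ whose closed unit ball is the convex hull of the compact set $\{K_Y(x,\cdot)\le1\}$. Then
\begin{equation}
\label{asy}
k_Y(y,y')=(1+o(1))\,\kappa(y-y'),\quad\text{as }y,y'\to x.
\end{equation}
Indeed, $K_Y(y,\cdot)/K_Y(x,\cdot)\to1$ uniformly as $y\to x$, and almost shortest curves from $y$ to $y'$ stay near $x$. Since $\kappa\le K_Y(x,\cdot)$, this gives the lower bound. For the upper bound, write $y'-y$ as a finite sum of vectors $u_i$ with $\sum K_Y(x,u_i)=\kappa(y'-y)$, and use the polygonal path with sides $u_i$.
\end{remark}

We call $K_Y$ {\it Hermitian} if $K_Y(x,\cdot)^2$ is a Hermitian form for every $x$. In this case $\kappa=K_Y(x,\cdot)$, and $k_Y$ is the distance of the continuous Riemannian metric $g=K_Y^2$.

\begin{proposition}
\label{p_herm}
If a taut manifold $Y$ satisfies the three-point inequality, then $K_Y$ is Hermitian.
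\end{proposition}

\begin{proof}
Fix $x$ and a chart, and write $K=K_Y(x,\cdot)$ and $N=\kappa^2$. Let $u,v\in\C^n$, $v\ne0$. Apply \eqref{T} to an extremal disc for $v/K(v)$, with $w=x+\ep u$ and $s=\ep K(v)$. By \eqref{asy}, $r(\pm s)=\ep\kappa(u\mp v)+o(\ep)$ and $r(0)=\ep\kappa(u)+o(\ep)$. The terms of order $\ep^2$ give
\begin{equation}
\label{par}
N(u+v)+N(u-v)\le2N(u)+2K(v)^2.
\end{equation}
Every mollification $\tilde N$ of $N$ is convex and satisfies \eqref{par}. So, for fixed $u$, the function $v\mapsto\big(\frac12D^2\tilde N(u)(v,v)\big)^{1/2}$ is a real seminorm bounded by $K$, and therefore by $\kappa$. Integrating twice and letting $\tilde N\to N$, we obtain
$$N(u+v)+N(u-v)\le2N(u)+2N(v).$$
Replacing $(u,v)$ by $(u+v,u-v)$ gives the opposite inequality. Thus the complex norm $\kappa$ satisfies the parallelogram law, so it is Hermitian. Each of its unit vectors is an extreme point of the convex hull of $\{K\le1\}$, hence belongs to $\{K\le1\}$. Therefore $K=\kappa$.
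\end{proof}

By a {\it disc segment} we mean a geodesic segment of the form $c(t)=f(\tanh t)$, $0\le t\le L$, where $L>0$ and $f\in\Hol(\D,Y)$. When $K_Y$ is Hermitian, \eqref{asy} shows that $K_Y(c,c')=1$ on $[0,L]$. Consider the conditions:
\begin{itemize}
\item[(A)] any two distinct points of $Y$ are joined by a disc segment;
\item[(B)] the initial vector of a disc segment has only one extremal disc.
\end{itemize}
The reverse of a disc segment is a disc segment, so (B) gives uniqueness for the final vector as well.

The proof of the next result adapts an argument from the theory of quasigeodesics of Perelman and Petrunin (see \cite{Pet}), by which a quasigeodesic tangent to a shortest path coincides with it.

\begin{proposition}
\label{p_AB}
If a taut manifold $Y$ satisfies the three-point inequality, then {\rm(A)} and {\rm(B)} hold.
\end{proposition}

\begin{proof}
Let $c(t)=f(\tanh t)$ with $f\in\Hol(\D,Y)$, let $r(t)=k_Y(w,c(t))$, and suppose that $L=r(0)>0$. We claim that
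\begin{equation}
\label{aim}
\liminf_{t\downarrow0}\frac{r(t)-L}{t}\le-1\quad\Longrightarrow\quad c(L)=w.
\end{equation}
Let $u(t)=\cosh2r(t)-\cosh2(L-t)$. Applying \eqref{T} to the compositions of $f$ with hyperbolic translations along $(-1,1)$, we get $u(t+s)+u(t-s)\le2\cosh(2s)u(t)$ for all $t$ and $s$. Hence $u''\le4u$ in the sense of distributions, which means that $u(t)/\cosh2t$ is a concave function of $\tanh2t$. Since $u(0)=0$, the quotient $u(t)/\sinh2t$ is nonincreasing for $t>0$. By the hypothesis of \eqref{aim}, its limit at $0$ is at most $0$. So $u(L)\le0$, that is, $r(L)=0$. This proves \eqref{aim}. Since $c$ is $1$-Lipschitz, $c|_{[0,L]}$ is then a disc segment.

Now let $x\ne w$ and $L=k_Y(x,w)$. On almost shortest curves from $x$ to $w$, choose points $x_j$ with
$$k_Y(x,x_j)=t_j\downarrow0,\qquad k_Y(x_j,w)\le L-t_j+t_j^2.$$
By \eqref{asy} and Proposition \ref{p_herm}, we may assume that $(x_j-x)/t_j$ converges, in a chart, to a vector $v$ with $K_Y(x,v)=1$. If $f$ is an extremal disc for $v$, then $k_Y(c(t_j),x_j)=o(t_j)$, so \eqref{aim} applies. This proves (A).

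Finally, let $\gamma:[0,L]\to Y$ be a disc segment and let $f$ be any extremal disc for $\gamma'(0)$. For $\ell\in(0,L]$, we have $k_Y(\gamma(\ell),c(t))\le\ell-t+o(t)$, so $c(\ell)=\gamma(\ell)$, by \eqref{aim}. Thus $f$ is determined on an interval, and (B) follows from the identity theorem.
\end{proof}

\section{A rigidity theorem involving the convexity of sublevel sets}
\label{sec4}

So far the metric $g$ is only continuous, so neither its curvature nor its geodesic flow is available. On the other hand, disc segments have locally uniformly bounded derivatives of every order. We transfer this regularity from the segments to the metric.

\begin{theorem}
\label{t_reg}
Let $Y$ be a taut manifold of dimension $n$ such that $K_Y$ is Hermitian and {\rm(A)} holds. Then $g=K_Y^2$ is locally Lipschitz. Moreover, if {\rm(B)} also holds, then $Y$ is covered by $\B^n$.
\end{theorem}

\begin{proof}
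We work in a holomorphic chart $U\subset\C^n=\R^{2n}$ and write $K_Y(x,v)^2=g(x)v\cdot v$, where $g(x)$ is a real symmetric matrix. For $(x,v)\in U\times\R^{2n}$, let $\E(x,v)$ be the set of curves
$$\gamma(\tau)=f(\tanh\sigma\tau),\qquad\sigma=K_Y(x,v),\quad f\in\Hol(\D,Y),\quad f(0)=x,\quad\sigma f'(0)=v.$$
If $(x_j,v_j)\to(x,v)$ and $\gamma_j\in\E(x_j,v_j)$, then, by tautness, a subsequence of $(\gamma_j)$ converges locally uniformly, with all derivatives, to an element of $\E(x,v)$. In particular, for $(x,v)$ in a compact set, these curves stay in $U$ on a fixed interval around $0$, and their derivatives of each order are uniformly bounded there. We call $(x,v)$ {\it regular} if $\E(x,v)$ has only one element, which we then denote by $\gamma_{x,v}$.

For $x\in U$, $e\in\R^{2n}\setminus\{0\}$ and small $t>0$, choose by (A) a disc segment from $x$ to $y=x+te$. Let $\gamma=\gamma^{x,e,t}$ be its parametrization on $[0,t]$ with constant speed $\sigma=k_Y(x,y)/t$, and put $v_0=\gamma'(0)$, $v_1=\gamma'(t)$. Then $\gamma\in\E(x,v_0)$ and $\gamma(t+\cdot)\in\E(y,v_1)$. As $\sigma$ is locally bounded, Taylor's formula gives
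\begin{equation}
\label{v01}
v_0=e-\frac t2\gamma''(0)+O(t^2),\qquad v_1=e+\frac t2\gamma''(0)+O(t^2).
\end{equation}
Here and below, the error terms are locally uniform in $(x,e)\in U\times\R^{2n}$. The choice of $\gamma^{x,e,t}$ need not be measurable.

\smallskip
{\it Step 1: a limit principle.} Let $l\ge2$ and let $M$ be a continuous matrix function on $U$. Suppose that $B_t$ are measurable functions such that
$$B_t(x,e)=M(x)(\gamma^{x,e,t})^{(l)}(0)+o(1)\quad\text{for a.e. }(x,e),$$
and that, as $t\to0$, they converge in the sense of distributions to $Q=\sum_{|\alpha|=l}Q_\alpha(x)e^\alpha$, where the $Q_\alpha$ are vector-valued distributions on $U$. We claim that $Q_\alpha\in L^\infty_{\rm loc}(U)$ and that, for a.e. $x$,
\begin{equation}
\label{lim}
Q(x,v)=M(x)\gamma_{x,v}^{(l)}(0)\quad\text{for every $v$ such that $(x,v)$ is regular}.
\end{equation}

Let $\xi$ range over the coordinate vectors of $\R^{2n}$ and their negatives. The function
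$$S_\xi(x,v)=\max\{\xi\cdot M(x)\gamma^{(l)}(0):\gamma\in\E(x,v)\}$$
is locally bounded and upper semicontinuous. Since $v_0\to e$, we have $\limsup_j\xi\cdot B_{1/j}\le S_\xi$ almost everywhere. The $B_t$ are locally uniformly bounded, so Fatou's Lemma gives $\xi\cdot Q\le S_\xi$ as distributions. Thus $-S_{-\xi}\le\xi\cdot Q\le S_\xi$, and $Q$ is a locally bounded function. Testing with functions of $e$ that are dual to the monomials $e^\alpha$, we see that each $Q_\alpha$ is locally bounded. For a.e. $x$, the inequality $\xi\cdot Q(x,e)\le S_\xi(x,e)$ holds for a.e. $e$. It then holds for every $e$, because its left side is continuous and its right side is upper semicontinuous. At a regular point, $S_{-\xi}=-S_\xi$, and \eqref{lim} follows.

\smallskip
{\it Step 2: the metric is locally Lipschitz.} The function $k_Y$ is locally Lipschitz on $U\times U$. So, for fixed $t$, it is differentiable at $(x,y)=(x,x+te)$ for a.e. $(x,e)$. At such a point, the differential of $k_Y(x,\cdot)$ has $g(y)$-norm at most $1$ and takes the value $\sigma=K_Y(y,v_1)$ on $v_1$. Therefore its Euclidean gradient is $g(y)v_1/\sigma$. In the same way, the gradient of $k_Y(\cdot,y)$ is $-g(x)v_0/\sigma$. Hence $E_t(x,e)=k_Y(x,x+te)^2/(2t^2)$ satisfies
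$$\nabla_xE_t=\frac{g(y)v_1-g(x)v_0}{t}\quad\text{a.e.}$$
By \eqref{v01} and the continuity of $g$,
$$B_t(x,e):=\nabla_xE_t(x,e)-\frac{g(x+te)-g(x)}{t}\,e=g(x)\gamma''(0)+o(1)\quad\text{a.e.}$$
By \eqref{asy}, $E_t\to\frac12g(x)e\cdot e$ pointwise and locally boundedly. So the $p$-th component of $B_t$ converges, in the sense of distributions, to
$$-\sum_{i,j}\Gamma_{ij,p}\,e_ie_j,\qquad\text{where}\quad\Gamma_{ij,p}=\tfrac12(\p_ig_{jp}+\p_jg_{ip}-\p_pg_{ij}).$$
By Step 1, the distributions $\Gamma_{ij,p}$ are locally bounded functions. Since
\begin{equation}
\label{dg}
\p_pg_{ij}=\Gamma_{pi,j}+\Gamma_{pj,i},
\end{equation}
$g$ is locally Lipschitz. Let $\Gamma_x$ be the symmetric bilinear map defined by the Christoffel symbols $\Gamma_{ij}^q=\sum_pg^{qp}\Gamma_{ij,p}$, and let $P_2(x,e)=-\Gamma_x(e,e)$. Step 1 also gives $\gamma_{x,v}''(0)=P_2(x,v)$, for a.e. $x$ and all regular $(x,v)$.

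\smallskip
{\it Step 3: higher derivatives.} From now on, assume (B). Then $(x,v_0)$ and $(y,v_1)$ are regular. We construct, by induction on $l\ge2$, vector-valued homogeneous polynomials $P_l(x,\cdot)$ of degree $l$, with locally bounded measurable coefficients, such that $\gamma^{(l)}_{x,v}(0)=P_l(x,v)$ for a.e. $x$ and all regular $(x,v)$, and
\begin{equation}
\label{rec}
\sum_ie_i\frac{\p P_l}{\p x_i}=P_{l+1}-(D_eP_l)P_2
\end{equation}
in the sense of distributions. Here $D_e$ is the differential in the second variable.

Suppose that $P_l$ is given. For fixed $t$ and a.e. $(x,e)$, neither $x$ nor $y$ is in the exceptional sets of $P_2$ and $P_l$. Then
$$P_l(y,v_1)-P_l(x,v_0)=\gamma^{(l)}(t)-\gamma^{(l)}(0)=t\gamma^{(l+1)}(0)+O(t^2)$$
and $\gamma''(0)=P_2(x,v_0)=P_2(x,e)+O(t)$. Substituting \eqref{v01}, we find that
$$B_t(x,e):=\frac{P_l(x+te,e)-P_l(x,e)}{t}+\frac{D_eP_l(x+te,e)+D_eP_l(x,e)}{2}\,P_2(x,e)$$
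equals $\gamma^{(l+1)}(0)+O(t)$ almost everywhere. Translations are continuous in $L^1_{\rm loc}$, so $B_t$ converges, in the sense of distributions, to $\sum_ie_i\,\p P_l/\p x_i+(D_eP_l)P_2$. This is a homogeneous polynomial of degree $l+1$ in $e$. We call it $P_{l+1}$, and Step 1 completes the induction.

\smallskip
{\it Step 4: the metric is smooth.} For $\xi\ne0$, multiplication by $\xi\cdot e$ is injective on the finite-dimensional space of homogeneous polynomials of degree $l$ in $e$. Hence $\|(\xi\cdot e)P\|\ge c_l|\xi|\,\|P\|$ for some $c_l>0$. Multiplying by a cutoff function and using Plancherel's Theorem, we deduce that, if $P_l$ and the left side of \eqref{rec} have coefficients in the Sobolev space $H^s_{\rm loc}$, then $P_l$ has coefficients in $H^{s+1}_{\rm loc}$.

Suppose that all the $P_l$ have coefficients in $H^s_{\rm loc}$, as they do for $s=0$. Since $H^s_{\rm loc}\cap L^\infty_{\rm loc}$ is an algebra, the same is true of the right side of \eqref{rec}, for every $l$. So all the $P_l$ have coefficients in $H^{s+1}_{\rm loc}$. By induction on $s$ and the Sobolev embedding, the $\Gamma_{ij}^q$ are smooth. Now \eqref{dg} expresses the derivatives of $g$ linearly in terms of $g$, with smooth coefficients. Hence $g$ is smooth.

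\smallskip
{\it Step 5: the curvature.} Fix $x$. There is $\ep>0$ such that, for every unit vector $v$ at $x$, the curve $\exp_x(tv)$, $0\le t\le\ep$, is the only geodesic segment between its endpoints. By (A), it is a disc segment, and by (B), the corresponding map $f_v$ is the only extremal disc for $v$. By uniqueness, $f_{e^{i\theta}v}(\zeta)=f_v(e^{i\theta}\zeta)$, so
\begin{equation}
\label{exp}
\exp_x(te^{i\theta}v)=f_v(e^{i\theta}\tanh t),\qquad0\le t\le\ep,\quad\theta\in\R.
\end{equation}
Differentiating twice at $t=0$, we get $\Gamma_x(e^{i\theta}v,e^{i\theta}v)=e^{2i\theta}\Gamma_x(v,v)$. In particular, $\Gamma_x(iv,iv)=-\Gamma_x(v,v)$ and $\Gamma_x(iv,v)=i\Gamma_x(v,v)$. By polarization, $\Gamma_x$ is complex bilinear. Thus the complex structure is parallel for the Levi-Civita connection, and $g$ is K\"ahler.

The metric $f_v^*g$ is conformal and, by \eqref{exp}, gives unit speed to the curves $t\mapsto e^{i\theta}\tanh t$ near $0$. So it is the hyperbolic metric near $0$. By \eqref{exp} again, $f_v$ parametrizes the surface $\exp_x(\C v)$ near $x$, and the Gaussian curvature of this surface at $x$ is the sectional curvature of the plane $\C v$. Hence $g$ has constant holomorphic sectional curvature $-4$.

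By (A), the closed ball of centre $x$ and radius $L$ is contained in the compact set $\{f(\zeta):f\in\Hol(\D,Y),\ f(0)=x,\ |\zeta|\le\tanh L\}$. So $g$ is complete. A complete simply connected K\"ahler manifold of constant negative holomorphic sectional curvature is biholomorphic to the ball \cite[Chapter IX, Theorem 7.9]{KobNom}. We apply this to the universal cover of $Y$.
\end{proof}

We can now prove Theorem \ref{t01}, in a slightly fuller form.

\begin{theorem}
\label{t_main}
For a taut manifold $Y$ of dimension $n$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Om(f;0,w)$ is hyperbolically convex for all $f\in\Hol(\D,Y)$ and $w\in Y$;
\item[(ii)] $Y$ satisfies the three-point inequality;
\item[(iii)] $Y$ is covered by $\B^n$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{p_T} gives (i)$\Rightarrow$(ii). Propositions \ref{p_herm}, \ref{p_AB} and Theorem \ref{t_reg} give (ii)$\Rightarrow$(iii). Remark \ref{r_cov} gives (iii)$\Rightarrow$(i).
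\end{proof}

The next consequence shows that the nonnegativity of the hyperbolic curvature of level curves, which is quantified in \cite{IanNec}, is lost under every nontrivial strongly convex deformation of the target ball.

\begin{corollary}
Let $Y\subset\C^n$ be a bounded strongly convex domain with $C^\infty$ boundary, not biholomorphic to $\B^n$. Then there are $f\in\Hol(\D,Y)$, $a\in\D$ and $w\in Y$ such that the boundary of $\Om(f;a,w)$ in $\D$ is smooth and has negative hyperbolic curvature at some point, with respect to the inward normal.
\end{corollary}

\begin{proof}
Since $Y$ is simply connected, \eqref{T} fails for some $f$, $w$ and $s$. It still fails after $f(\zeta)$ is replaced by $f(\rho\zeta)$, with $\rho<1$ close to $1$, so we may assume that $f$ is $\rho$-Lipschitz for $k_\D$ and $k_Y$. By the proof of Proposition \ref{p_T}, some $\Om(f;a,w)$ is not hyperbolically convex. In particular, it is nonempty, so $f(a)\ne w$. The distance $k_Y$ is smooth off the diagonal \cite{Lem1}. Hence $k_\D(a,\cdot)-k_Y(w,f(\cdot))$ is smooth near its zero set, and it increases at rate at least $1-\rho$ along the geodesic rays from $a$. So $\Om(f;a,w)$ is connected and has smooth boundary in $\D$. If the curvature of the boundary were nonnegative, this set would be locally convex in the Klein model, and therefore convex.
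\end{proof}

\begin{remark}
\label{r_ret}
Let $X$ be a bounded convex domain. By Lempert's theorem (see \cite{Lem1,Lem2} and \cite[Chapter 2.6]{Aba}), $K_X$ equals the Carath\'eodory metric, and any two points of $X$ lie in the image of a map $\varphi\in\Hol(\D,X)$ that has a left inverse $\rho\in\Hol(X,\D)$. Such a map $\varphi$ preserves distances.

For $h\in\Hol(\D,Y)$, the map $\varphi$ sends $\Om(h;0,w)$ into $\Om(h\circ\rho;\varphi(0),w)$, and $\rho$ sends the second set into the first. Moreover, $\rho$ sends any geodesic segment from $\varphi(\zeta_1)$ to $\varphi(\zeta_2)$ to the hyperbolic segment from $\zeta_1$ to $\zeta_2$. So, by Theorem \ref{t_main}, if $Y$ is taut and all the sets $\Om(f;a,w)$ with $f\in\Hol(X,Y)$ are geodesically convex, then $Y$ is covered by the ball.
\end{remark}

\section{Geodesic convexity of sublevel sets in the polydisc}
\label{sec5}

Recall that $k_{\D^m}(z,z')=\max_jk_\D(z_j,z_j')$. For a $C^2$ curve $\gamma$ in $\D$, let $\|\gamma'\|$ be its hyperbolic speed and $\nabla_t\gamma'$ its covariant acceleration. Where $\gamma=0$, these are $|\gamma'|$ and $\gamma''$. We begin with a Schwarz lemma for the acceleration.

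\begin{proposition}
\label{p_acc}
Let $f\in\Hol(\D^m,\D)$, let $\mu\ge1$ and let $c=(c_1,\dots,c_m)$ be a $C^2$ curve in $\D^m$. If, at some $t_0$,
$$\|\nabla_tc_j'\|\le2\mu(1-\|c_j'\|^2),\qquad j=1,\dots,m,$$
then $\gamma=f\circ c$ satisfies $\|\nabla_t\gamma'\|\le2\mu(1-\|\gamma'\|^2)$ at $t_0$.
\end{proposition}

\begin{proof}
Applying automorphisms of $\D$ to each coordinate and to $f$, we may assume that $c(t_0)=0$ and $f(z)=Lz+Q(z)+O(|z|^3)$, where $L$ is linear and $Q$ is quadratic. Let $v=c'(t_0)$ and $u=c''(t_0)/(2\mu)$. Then $|v_j|\le1$ and $u_j=(1-|v_j|^2)\eta_j$ with $|\eta_j|\le1$. For $|\omega|=1$, the functions
$$\zeta\mapsto\zeta\,\frac{v_j+\omega\eta_j\zeta}{1+\ov{v_j}\omega\eta_j\zeta}=v_j\zeta+\omega u_j\zeta^2+\ldots$$
define a holomorphic map of $\D$ into $\D^m$. Its composition with $f$ is the self-map $(Lv)\zeta+(Q(v)+\omega Lu)\zeta^2+\ldots$ of $\D$. Dividing by $\zeta$ and using the Schwarz-Pick Lemma, we get $|Q(v)+\omega Lu|\le1-|Lv|^2$. As $\omega$ is arbitrary, $|Q(v)|+|Lu|\le1-|Lv|^2$. It remains to note that $\gamma'(t_0)=Lv$ and $\gamma''(t_0)=2Q(v)+2\mu Lu$.
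\end{proof}

The next result provides the geodesic segments. The coordinates that have less distance to cover use their spare speed to pass closer to the origin.

\begin{proposition}
\label{p_seg}
Let $p,q\in\D^m$ and $d=k_{\D^m}(p,q)>0$. Let $R:[0,d]\to(0,\infty)$ be such that $\Lambda=\cosh2R$ satisfies $\Lambda''=4\Lambda$, and suppose that $k_{\D^m}(0,p)\le R(0)$ and $k_{\D^m}(0,q)\le R(d)$. Then there is a $C^2$ geodesic segment $c:[0,d]\to\D^m$ from $p$ to $q$ such that
$$k_{\D^m}(0,c)\le R\quad\text{and}\quad\|\nabla_tc_j'\|\le2\coth(2R)(1-\|c_j'\|^2),\quad j=1,\dots,m.$$
\end{proposition}

\begin{proof}
Let $\chi=\cosh2k_\D(0,\cdot)$ and consider, on $\D$, the time-dependent vector field
$$V(t,z)=\frac{2\coth2R(t)}{\max\{\|\nabla\chi(z)\|,\,2\sinh2R(t)\}}\,\nabla\chi(z).$$
It is locally Lipschitz and $\|V\|\le2\coth2R$. Fix $j$ and consider the problem
\begin{equation}
\label{ode}
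\nabla_tc_j'=(1-\|c_j'\|^2)V(t,c_j),\qquad c_j(0)=p_j,\quad c_j'(0)=v,\quad\|v\|\le1.
\end{equation}
The function $\beta=1-\|c_j'\|^2$ solves the linear equation $\beta'=-2\langle V,c_j'\rangle\beta$. Hence $\|c_j'\|\le1$, so the solution exists on $[0,d]$ and depends continuously on $v$. If $\|v\|=1$, then $\beta\equiv0$ and $c_j$ is a unit speed geodesic. Thus $v\mapsto c_j(d)$ is continuous on the closed unit disc of the tangent plane, and it maps the boundary homeomorphically onto the hyperbolic circle of centre $p_j$ and radius $d$. By a winding number argument, its image contains the closed disc bounded by this circle. So we can choose $v$ such that $c_j(d)=q_j$.

The curve $c=(c_1,\dots,c_m)$ is $1$-Lipschitz on $[0,d]$ and joins two points at distance $d$, so it is a geodesic segment. The bound for the accelerations follows from \eqref{ode}. Where $\chi(c_j)>\Lambda$, we have $\|\nabla\chi\|>2\sinh2R$, by \eqref{chi}, and thus $\langle V,\nabla\chi\rangle\ge4\Lambda$. At such points,
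$$(\chi\circ c_j)''=4\chi(c_j)\|c_j'\|^2+(1-\|c_j'\|^2)\langle V,\nabla\chi\rangle\ge4\Lambda=\Lambda''.$$
So $\chi\circ c_j-\Lambda$ is convex where it is positive, and it is nonpositive at $0$ and $d$. Hence it is nonpositive on $[0,d]$, that is, $k_\D(0,c_j)\le R$.
\end{proof}

The following theorem is the positive part of Theorem \ref{t02}. For $m=1$ and $Y=\D$, it is due to Solynin \cite{Sol}, when $\delta=0$, and to Efraimidis and Gumenyuk \cite{EfrGum}, when $\delta>0$.

\begin{theorem}
\label{t_poly}
Let $Y$ be covered by $\B^n$ and let $\min\{m,n\}=1$. Then $\Om^\delta(f;a,w)$ is geodesically convex, for all $f\in\Hol(\D^m,Y)$, $a\in\D^m$, $w\in Y$ and $\delta\ge0$.
\end{theorem}

\begin{proof}
We may assume that $a=0$. Let $p\ne q$ be points of the set, labelled so that $k_{\D^m}(0,p)\ge k_{\D^m}(0,q)$, and let $d=k_{\D^m}(p,q)$. Put $R_0=k_{\D^m}(0,p)+\ep$ and $R_1=k_{\D^m}(0,q)+2\ep$. For small $\ep>0$, we have $|R_0-R_1|<d<R_0+R_1$ and
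\begin{equation}
\label{ends}
R_0+\delta<k_Y(w,f(p)),\qquad R_1+\delta<k_Y(w,f(q)).
\end{equation}
Take a nondegenerate triangle in $\D$ with sides $d$, $R_0$, $R_1$. Parametrize the first side by $[0,d]$, and let $R(t)>0$ be the distance to the opposite vertex, with $R(0)=R_0$ and $R(d)=R_1$. By \eqref{chi}, $\Lambda=\cosh2R$ satisfies $\Lambda''=4\Lambda$. Equivalently,
\begin{equation}
\label{R}
R''=2\mu(1-R'^2),\qquad\mu=\coth2R.
\end{equation}
Let $c$ be the segment given by Proposition \ref{p_seg}. Let $\tilde f:\D^m\to\B^n$ be a lift of $f$, let $\tilde w$ be any lift of $w$, and put
$$\gamma=\tilde f\circ c,\qquad r=k_{\B^n}(\tilde w,\gamma),\qquad\Phi=\cosh2r.$$
We claim that
\begin{equation}
\label{two}
\Phi''\le4\Phi\ \text{ where }r\le R,\qquad r''\le2\mu(1-r'^2)\ \text{ where }r\ge R.
\end{equation}
If $m=1$, then $c$ is a hyperbolic geodesic, and $\Phi''\le4\Phi$ everywhere, by Proposition \ref{p_ball}. Where $r>0$, this reads $r''\le2\coth(2r)(1-r'^2)$, and \eqref{two} follows, since $|r'|\le1$. If $n=1$, then Proposition \ref{p_acc} and \eqref{chi} give $\|\gamma'\|\le1$ and
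\begin{align*}
\Phi''&\le4\Phi\|\gamma'\|^2+4\mu\sinh(2r)(1-\|\gamma'\|^2),\\
r''&\le2\coth(2r)(\|\gamma'\|^2-r'^2)+2\mu(1-\|\gamma'\|^2)\qquad(r>0).
\end{align*}
Since $\mu\sinh2r\le\Phi$ for $r\le R$, and $\coth2r\le\mu$ for $r\ge R$, \eqref{two} follows again.

By \eqref{cov} and \eqref{ends}, $r-R>\delta$ at $0$ and $d$. By the first part of \eqref{two}, $\Phi-\Lambda$ is concave where it is negative, so it is nowhere negative. Thus $r\ge R>0$ on $[0,d]$. By \eqref{R} and the second part of \eqref{two}, $u=r-R$ satisfies
$$u''+2\mu(r'+R')u'\le0.$$
So the product of $u'$ and a positive integrating factor is nonincreasing, and $u$ attains its minimum at an endpoint. Hence $r>R+\delta$ on $[0,d]$. The segment $c$ does not depend on $\tilde w$, so \eqref{cov} gives
$$k_Y(w,f(c))>R+\delta\ge k_{\D^m}(0,c)+\delta.$$
Therefore $c$ lies in $\Om^\delta(f;0,w)$.
\end{proof}

\begin{example}
\label{ex_22}
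Let $m,n\ge2$ and let $\pi:\B^n\to Y$ be a holomorphic covering. Denote by $\|\cdot\|_\infty$ the maximum norm, and let
$$Lz=\frac{(z_1,z_2,0,\dots,0)}{\sqrt2},\quad w_0=\frac{(1,-\frac25,0,\dots,0)}{\sqrt2},\quad p_\pm=(1\pm i,\sqrt2,0,\dots,0).$$
Then $L$ maps $\D^m$ into $\B^n$. We show that $\Om_\ep=\Om(\pi\circ L;0,\pi(\ep w_0))$ is not geodesically convex for small $\ep>0$. As $\ep\to0$, locally uniformly in $z$ and $z'$,
$$\ep^{-1}k_{\D^m}(\ep z,\ep z')\to\|z-z'\|_\infty,\qquad\ep^{-1}k_Y(\pi(\ep w_0),\pi(\ep Lz))\to|Lz-w_0|.$$
Since $|Lp_\pm-w_0|^2=\frac12\big(1+(\sqrt2+\frac25)^2\big)>2=\|p_\pm\|_\infty^2$, we have $\ep p_\pm\in\Om_\ep$ for small $\ep$. Suppose that, along a sequence $\ep\to0$, the set $\Om_\ep$ contains the midpoint $\ep z^\ep$ of a geodesic segment joining these points. The $z^\ep$ are bounded, and a limit point $z$ satisfies $\|z-p_\pm\|_\infty=1$ and $\|z\|_\infty\le|Lz-w_0|$. The first condition forces $z_1=1$. But then
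$$|Lz-w_0|=\frac{|z_2+\frac25|}{\sqrt2}\le\frac{7}{5\sqrt2}\,\|z\|_\infty<\|z\|_\infty,$$
a contradiction.
\end{example}

Theorem \ref{t02} now follows from Theorem \ref{t_poly}, Remark \ref{r_ret} and Example \ref{ex_22}.

\section{Total convexity of sublevel sets in convex domains}
\label{sec6}

The convexity of the sublevel sets forces the inequality \eqref{T} on the target. We now show that total convexity forces the opposite inequality, along extremal discs, on the source, and that this is possible only in dimension one.

\begin{proof}[Proof of Theorem \ref{t03}]
If $m=1$, then $X$ is biholomorphic to $\D$, so the sufficiency follows from Remark \ref{r_cov}.

Conversely, suppose that all the sets $\Om(f;a,w)$ are totally convex. By Remark \ref{r_ret}, there is a holomorphic covering $\pi:\B^n\to Y$. The map $h(\zeta)=\pi(\zeta,0,\dots,0)$ preserves distances on a neighbourhood of $0$ in $\D$.

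Let $x\in X$ and $K_X(x,v)=1$. Since $K_X$ is the Carath\'eodory metric, $K_X(x,\cdot)$ is a norm, and there is $\rho\in\Hol(X,\D)$ with $\rho(x)=0$ and ${\rm d}\rho_x(v)=1$. By the Schwarz Lemma, $\rho\circ\varphi={\rm id}$ for every extremal disc $\varphi$ for $v$. Fix such a disc. The curve $c(t)=\varphi(\tanh t)$ is an isometric map of $\R$ into $X$.

Let $a$ be close to $x$, let $s,\ep>0$ be small, and put $r(t)=k_X(a,c(t))$. By the triangle inequality, there is $b\in\D$, necessarily close to $0$, with $k_\D(b,\pm\tanh s)=r(\pm s)+\ep$. The points $c(\pm s)$ belong to $\Om(h\circ\rho;a,h(b))$. By total convexity, so does $c(0)$, that is, $r(0)<k_\D(b,0)$. Using \eqref{med} and letting $\ep\to0$, we get
\begin{equation}
\label{rev}
\cosh2r(s)+\cosh2r(-s)\ge2\cosh(2s)\cosh2r(0).
\end{equation}
The expansion that led to \eqref{par} now shows that $N=K_X(x,\cdot)^2$ satisfies $N(u+u')+N(u-u')\ge2N(u)+2N(u')$ for all $u,u'$. As before, this implies the parallelogram law. So $K_X$ is Hermitian.

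The domain $X$ is taut and satisfies (A), by Lempert's theorem. By the first part of Theorem \ref{t_reg}, $g=K_X^2$ is locally Lipschitz. With $x$, $v$, $\rho$ and $c$ as above, the smooth function $\psi=\operatorname{artanh}(\re\rho)$ has a locally Lipschitz $g$-gradient $W$, of $g$-length at most $1$. Since $c$ has unit speed and $\psi(c(t))=t$, we have $c'=W(c)$ and $c(0)=x$. This determines $c$, and hence $\varphi$. So (B) holds. As $X$ is simply connected, Theorem \ref{t_reg} shows that it is biholomorphic to $\B^m$.

Suppose that $m\ge2$. In $\B^m$, take $\varphi(\zeta)=(\zeta,0,\dots,0)$ and $a=(0,\eta,0,\dots,0)$, with $\eta>0$ small. By \eqref{kB}, $\cosh2r(t)=C\cosh2t+C-1$, where $C=\frac1{1-\eta^2}>1$. Then \eqref{rev} becomes $(C-1)(1-\cosh2s)\ge0$, which is false. Hence $m=1$.
\end{proof}

\section{Radius of convexity for sublevel sets in the ball}
\label{sec7}

For $f\in\Hol(\B^m,\B^n)$ and $r\in(0,1]$, let
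$$\Om(rf)=\Om(rf;0,0)=\{z\in\B^m:|z|<r|f(z)|\}.$$
For $m=n=1$, Iancu and Nechita \cite{IanNec} showed that the radius of Euclidean convexity of these sets is $\frac1{\sqrt2}$, while their geodesic convexity holds for all $r$. For $m\ge2$, geodesic convexity has a radius of its own.

\begin{proof}[Proof of Theorem \ref{t04}]
Let $r\le\frac2{\sqrt5}$ and let $c$ be a geodesic segment in $\B^m$. It lies in a complex affine line, and it has the form
$$c(t)=z_0+\sqrt{1-|z_0|^2}\,\zeta(t)\,e,$$
where $e$ is a unit vector orthogonal to $z_0$ and $\zeta$ is a geodesic segment in $\D$. By \eqref{chi}, $x=\frac1{1-|\zeta|^2}\ge1$ satisfies $x''=4x-2\ge2x$. The function $F=\frac1{1-|c|^2}$ is a positive constant multiple of $x$, so $F''\ge2F$.

By Proposition \ref{p_ball} with $w=0$, the function $y=\frac1{1-|f(c)|^2}$ satisfies $y''\le4y-2$. Now
$$G=\frac1{1-r^2|f(c)|^2}=\frac{y}{r^2+(1-r^2)y}$$
is an increasing concave function of $y$. Hence
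$$G''-2G\le\frac{r^2(4y-2)}{(r^2+(1-r^2)y)^2}-2G=-2\,\frac{(1-r^2)y^2-r^2y+r^2}{(r^2+(1-r^2)y)^2}\le0,$$
because the last numerator has discriminant $r^2(5r^2-4)\le0$. Thus $(G-F)''\le2(G-F)$. As in Remark \ref{r_cov}, if $G>F$ at the endpoints of $c$, then $G>F$ along $c$. Since $G>F$ means $c\in\Om(rf)$, this set is geodesically convex.

Next, let $r>\frac2{\sqrt5}$ and $b=\frac r{\sqrt2}$. Define $f\in\Hol(\B^m,\D)$ by
$$f=\frac{\sqrt2\,\rho+i}{\sqrt2-i\rho},\qquad\rho(z)=\frac{\sqrt{1-b^2}\,z_1}{1-bz_2},$$
and regard $\D$ as a coordinate disc of $\B^n$. The points $z(\tau)=(\sqrt{1-b^2}\,\tau,b,0,\dots,0)$, $\tau\in(-1,1)$, form a geodesic of $\B^m$, on which $\rho=\tau$ and
\begin{align*}
r^2|f(z(\tau))|^2-|z(\tau)|^2&=r^2\,\frac{1+2\tau^2}{2+\tau^2}-\frac{r^2}2-\Big(1-\frac{r^2}2\Big)\tau^2\\
&=\Big(\frac54r^2-1\Big)\tau^2+O(\tau^4).
\end{align*}
So $z(\pm\tau)\in\Om(rf)$ for small $\tau>0$, while $z(0)\notin\Om(rf)$. Hence $\Om(rf)$ is not geodesically convex.
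\end{proof}

\end{document}
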